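\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\newcommand\Pn{\mathbb{P}_n}
\newcommand\dd{\,\mathrm{d}}
\newcommand\eps{\varepsilon}
\newcommand\W{\mathsf{W}}
\newcommand\Ha{\mathsf{H}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cU{\mathcal{U}}
\newcommand\cW{\mathcal{W}}
\newcommand\Psph{\cP_{\mathrm{sph}}}
\newcommand\Pell{\cP_{\mathrm{ell}}}

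\title{Identifiability and minimax rates for finite mixtures\\ of unknown elliptical laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in dimension at least two, a finite mixture of elliptical laws determines its components, even though each of them has its own unknown radial law. Centres and shapes can be estimated at rate $n^{-1/2}$ with no assumption on these laws. Under moment conditions, the local minimax rate $n^{-1/(4(m-m_0)+2)}$, found by Heinrich and Kahn for a known kernel, remains the right one for spherical components, and for the atoms of elliptical mixtures in dimension at least $8m$.
\end{abstract}

\section{Introduction}

Fix $d\ge2$. Let $\Theta$ be the set of pairs $\theta=(\mu,\Sigma)$, where the \emph{centre} $\mu$ is in $\R^d$ and the \emph{shape} $\Sigma$ is a positive definite matrix of determinant one. An \emph{elliptical law} with parameter $\theta$ is the law of $\mu+\Sigma^{1/2}Z$, where $Z$ is rotation invariant and almost surely non-zero. The \emph{radial law}, that of $|Z|$, is arbitrary. We observe $n$ independent draws from a mixture
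\begin{equation}\label{model}
P=\sum_{j=1}^m w_jP_j,\qquad\text{with mixing distribution}\quad G_P=\sum_{j=1}^m w_j\delta_{\theta_j}.
\end{equation}
The weights $w_j$ are positive and the $P_j$ are elliptical, with distinct parameters $\theta_j$ and unrelated radial laws. We write $\cE_m$ for the set of these mixtures, and $\cE_{\le m}$ for those with at most $m$ components. Both restrictions in this definition are forced: two components with the same parameter add up to a single one, and a point mass has every shape.

Shapes are compared by
\[
\sigma(\Sigma,\Sigma')=\max_{x,y\ne0}\log\frac{(x^\top\Sigma x)(y^\top\Sigma' y)}{(x^\top\Sigma' x)(y^\top\Sigma y)},
\]
a distance which is equivalent to $\|\Sigma-\Sigma'\|$ on compact sets. We set $\rho(\theta,\theta')=|\mu-\mu'|+\sigma(\Sigma,\Sigma')$ and write $\W$ for the $L^1$-Wasserstein distance built on $\rho$. We also use a loss on the atoms alone: $\Ha(G,G')$ is the smallest $h$ such that each atom of either distribution satisfies $|\mu-\mu'|^2+\sigma(\Sigma,\Sigma')\le h$ with some atom of the other.

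When the components belong to a known, regular and strongly identifiable one-parameter family, \citet{HK15,HK18}, correcting \citet{Chen}, showed that the local minimax rate around a mixing distribution with $m_0$ atoms is $n^{-1/(4(m-m_0)+2)}$. Sharp rates are now known for Gaussian location mixtures \citep{WY,Doss} and for Gaussian mixtures with unequal covariances \citep{Zhang}. All this requires the kernel to be given. Likewise, \citet{HMG} identify elliptical mixtures whose radial laws come from a prescribed family. Unknown components have been identified when they are two or three translates of one symmetric law on the line, with exceptions \citep{BMV,HWH}, when they have independent coordinates \citep{HZ,AMR}, or when they are well separated \citep{Aragam}. To our knowledge, even the identifiability of \eqref{model} has not been established. It fails for $d=1$, since a uniform law is the mixture of its two halves.

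Section~\ref{sec:lower} gives the lower bounds. In Section~\ref{sec:ident} we prove that \eqref{model} is always identifiable. The number of components is then estimated consistently, and the centres and shapes at rate $n^{-1/2}$, with no density, moment or separation assumption. A weak moment condition gives a polynomial rate for $G_P$ that is uniform in $P$. In Section~\ref{sec:sharp} we show that the rate $n^{-1/(4(m-m_0)+2)}$ is attained without knowing the radial laws. Three auxiliary lemmas are proved in Appendix~\ref{app}.

We write $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ when also $b\lesssim a$.

\section{No estimator is uniformly faster than $n^{-1/(4(m-m_0)+2)}$}\label{sec:lower}

Uniform statements need bounded classes. In the next definition, the conditions bear on each component $\mu+\Sigma^{1/2}Z$, whose weight is $w$.

\begin{defin}
Let $B\ge1$ and $\alpha>0$. Among the mixtures in $\cE_{\le m}$ with $|\mu|\le B$ and $\sigma(\Sigma,I)\le B$, we consider:
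\begin{itemize}
\item the class $\cP_\alpha$, where $\E(R^\alpha+R^{-\alpha})\le B$ for $R=(Z_1^2+Z_2^2)^{1/2}$;
\item the class $\Psph$, where $\Sigma=I$ and $\E|Z_1|^{4m-2}\le B$;
\item the class $\Pell$, where $w\ge1/B$, $\E Z_1^2\ge1/B$ and $\E e^{|Z_1|/B}\le B$.
\end{itemize}
\end{defin}

The first bound comes from Gaussian submodels, in which we split one atom as \citet{HK15} do.

\begin{thm}\label{lower}
Let $G_0$ have $m_0\le m$ atoms, let $\eta>0$, and let $B$ be large enough. For any sequence of estimators $\widehat G_n$,
\[
\liminf_{n\to\infty}\ n^{1/(4(m-m_0)+2)}\sup_{P\in\Pell,\ \W(G_P,G_0)\le\eta}\E_P\,\Ha(\widehat G_n,G_P)>0 .
\]
If all the shapes of $G_0$ equal $I$, the same holds for the class $\Psph$ and the loss $\W$.
\end{thm}

\begin{proof}
Put $r=m-m_0+1$ and attach the law $\mathcal N(\mu_j,\Sigma_j)$ to each atom of $G_0$. Let $f_s$ be the density obtained from $\mathcal N(\mu_1,\Sigma_1)$ by multiplying one eigenvalue by $1+s$ (first claim), or by moving the mean by $s$ in a fixed direction (second claim). Replace the first component by one of
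\[
g^{\pm}=2^{2-2r}\sum_{\substack{0\le i\le 2r-1\\ (-1)^i=\pm1}}\binom{2r-1}{i}f_{i\delta},\qquad\delta=n^{-1/(4r-2)} .
\]
For large $n$ this gives two admissible mixtures with $m$ components, and the loss between them is of order at least $\delta$.

The function $g^+-g^-$ is a finite difference, hence a constant times $\delta^{2r-1}$ times an average of $\partial_s^{2r-1}f_s$. Moreover $g^+\gtrsim f_0$, and $\int(\partial_s^{2r-1}f_s)^2/f_0$ is bounded for small $s$. The $\chi^2$ divergence between the two mixtures is thus $O(1/n)$, and the total error of any test between them stays away from zero. Since $\W$ and $\sqrt\Ha$ satisfy the triangle inequality, Le Cam's two-point argument concludes.
\end{proof}

Unknown radial laws add one obstruction, which concerns the weights.

\begin{prop}\label{tails}
Suppose that the first two components of $P\in\cE_{m_0}$ have the same shape $\Sigma$, and let $0<\eta<1$. For every $n$, the minimax $\W$-risk over the elements of $\cE_{m_0}$ within total variation $\eta$ of $P$ is at least $\eta|\mu_1-\mu_2|/2$.
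\end{prop}

\begin{proof}
The laws $(1-\eta)P+\eta\,\mathcal N(\mu_i,T\Sigma)$, $i=1,2$, belong to this set. Their mixing distributions are at distance $\eta|\mu_1-\mu_2|$, and their total variation distance goes to zero as $T\to\infty$.
\end{proof}

\section{Elliptical mixtures are identifiable, at rate $n^{-1/2}$}\label{sec:ident}

The idea is to build test functions that see only one component. In the plane, each component is annihilated by the vector field that turns along its ellipses. If these fields commuted, their product would remove all the unwanted components, as in the Darmois--Skitovich theorem or in the theory of ridge functions \citep{Pinkus}. They do not commute. We show that they still have a common multiple whose leading term, for a suitable grading, is explicit (Lemma~\ref{ore}). Only that term acts on the remaining component.

\subsection{Minimum distance over wedges}

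For a finite signed measure $\nu$, let $\|\nu\|$ be the supremum of $|\nu(A)|$ over all \emph{wedges} $A$, that is, intersections of two half-spaces. This norm does not increase under surjective affine maps. Wedges have Vapnik--Chervonenkis dimension $O(d)$. Hence the empirical measure $\Pn$ of any law $P$ satisfies, for a universal $C$,
\begin{equation}\label{vc}
\E\|\Pn-P\|\le C\sqrt{d/n},\qquad \mathbb P\big(\|\Pn-P\|>C\sqrt{d/n}+t\big)\le e^{-2nt^2};
\end{equation}
see \citet[Chapters 2--4]{DL}. Following \citet{DK}, we call $\widehat P\in\cP$ a \emph{minimum distance estimator} over a class $\cP$ if it minimizes $\|\widehat P-\Pn\|$ up to $1/n$. When $P\in\cP$,
\begin{equation}\label{mde}
\|\widehat P-P\|\le2\|\Pn-P\|+1/n .
\end{equation}

\subsection{Main results and corollaries}

Let $\cM_\theta$ be the linear span of the elliptical laws with parameter $\theta$. Its elements give no mass to hyperplanes.

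\begin{thm}\label{ident}
Let $\theta_1,\dots,\theta_N$ be distinct and $\nu_j\in\cM_{\theta_j}$. If $\sum_j\nu_j=0$, then every $\nu_j$ is zero. In particular, the law \eqref{model} determines $m$ and, up to their order, the triples $(w_j,\theta_j,P_j)$.
\end{thm}

\begin{thm}\label{local}
Let $P\in\cE_{m_0}$. There are positive $\eta,C,p$ such that every $P'\in\cE_{\le m_0}$ with $\eps:=\|P-P'\|\le\eta$ has $m_0$ components, which can be numbered so that:
\begin{enumerate}[(i)]
\item $\rho(\theta_j,\theta_j')\le C\eps$ for all $j$;
\item if the centres of $P$ are distinct, then $|w_j-w_j'|\le C\big(T^p\eps+P(|x|>T)\big)$ for all $j$ and all $T\ge1$.
\end{enumerate}
If the centres of $P$ are distinct and so are its shapes, then moreover:
\begin{enumerate}
\item[(iii)] $\W(G_Q,G_{Q'})\le C\|Q-Q'\|$ for all $Q,Q'\in\cE_{\le m_0}$ within distance $\eta$ of $P$.
\end{enumerate}
\end{thm}

\begin{thm}\label{holder}
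There are $\gamma=\gamma(m,\alpha)\in(0,1]$ and $C=C(m,\alpha,B)$, independent of $d$, such that $\W(G_P,G_{P'})\le C\|P-P'\|^\gamma$ for all $P,P'\in\cP_\alpha$.
\end{thm}

\begin{cor}\label{rootn}
Let $\widehat m$ be the first $m$ for which the minimum distance estimator over $\cE_{\le m}$ is within $n^{-1/4}$ of $\Pn$ (take $\widehat m=1$ if there is none), and let $\widehat P$ be that estimator. For every $m_0$ and every $P\in\cE_{m_0}$, almost surely $\widehat m=m_0$ for large $n$. The centres and shapes of $\widehat P$ converge at rate $n^{-1/2}$ in probability. So do the weights, if no two components share a centre or a shape.
\end{cor}

\begin{proof}
By \eqref{vc}, $\|\Pn-P\|=o(n^{-1/4})$ almost surely. By Theorem~\ref{local}, mixtures with fewer than $m_0$ components are at distance at least $\eta$ from $P$. So $\widehat m=m_0$ eventually, and the rates follow from \eqref{mde} and Theorem~\ref{local}.
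\end{proof}

\begin{cor}\label{uniform}
A minimum distance estimator over $\cP_\alpha$ satisfies, for all $d\ge2$ and $n\ge1$,
\[
\sup_{P\in\cP_\alpha}\E_P\W(G_{\widehat P},G_P)\le C(m,\alpha,B)\,(d/n)^{\gamma/2}.
\]
\end{cor}

\begin{proof}
Combine Theorem~\ref{holder}, \eqref{vc}, \eqref{mde} and Jensen's inequality.
\end{proof}

\begin{rems}
For known $m_0$, part (iii) of Theorem~\ref{local} makes the rate $n^{-1/2}$ uniform over a whole nonparametric neighbourhood. By Proposition~\ref{tails}, this is false as soon as two shapes coincide. In that case, if the centres are distinct, part (ii) still gives the weights at rate $n^{-1/2}$ for bounded data, and up to a power of $\log n$ for exponential tails. For the weights of concentric components we only prove the rate of Corollary~\ref{uniform}. We make no claim about computing the estimators.
\end{rems}

\subsection{Proof of the main theorems}

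\subsubsection{Reduction to the plane}

Let $\Pi:\R^d\to\R^2$ be linear and onto. It maps $\cM_\theta$ into $\cM_{\Pi\theta}$, where $\Pi\theta$ has centre $\Pi\mu$ and shape proportional to $\Pi\Sigma\Pi^\top$. This map is injective, because the Fourier transform of an element of $\cM_\theta$ has the form $e^{i\mu\cdot\xi}\psi(\xi^\top\Sigma\xi)$. For $\Pi$ outside a proper algebraic set, a given non-zero vector has a non-zero image, and two given non-proportional symmetric matrices have non-proportional images. So a generic $\Pi$ keeps distinct centres distinct, and likewise for shapes. Here is a quantitative form.

\begin{lem}\label{plane}
Let $\theta_1,\dots,\theta_N$ satisfy $\sigma(\Sigma_j,I)\le B$. There is a $\Pi$ with rows of norm at most one such that $\det\Pi\Pi^\top\ge c$ and $\rho(\Pi\theta_i,\Pi\theta_j)\ge c\,\rho(\theta_i,\theta_j)$ for all $i,j$, where $c=c(N,B)>0$.
\end{lem}
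\begin{proof} See Appendix~\ref{app:plane}. \end{proof}

Identify $\R^2$ with $\C$. A planar parameter is then a pair $\theta=(c,b)\in\C^2$ with $|b|<1$, and $\cM_\theta$ consists of the images of the rotation invariant measures on $\C\setminus\{0\}$ under
\[
\Phi_\theta(u)=c+u+b\bar u .
\]
Thus $c$ is the centre and $b$ codes the shape. Define the averages over ellipses
\[
A_\theta g(t)=\frac1{2\pi}\int_0^{2\pi}g\big(\Phi_\theta(\sqrt t\,e^{i\varphi})\big)\dd\varphi .
\]
The \emph{radial measure} $\lambda$ of $\nu\in\cM_\theta$ is its image on $(0,\infty)$ under $|\Phi_\theta^{-1}|^2$, so that $\int g\dd\nu=\int A_\theta g\dd\lambda$. For every $k\ge0$,
\begin{equation}\label{nonpoly}
\lambda\ne0\quad\Longrightarrow\quad\int F^{(k)}\dd\lambda\ne0\ \text{ for some }F\in C_c^\infty(0,\infty).
\end{equation}
Indeed, $\lambda$ would otherwise have a polynomial density, whereas it is finite.

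Let $\|g\|_*$ be the best constant in $|\int g\dd\nu|\le\|g\|_*\|\nu\|$, over the signed measures that vanish on lines, and put $[g]=\|g\|_*+\sup_z(1+|z|)|\nabla g(z)|$.

\begin{lem}\label{test}
Let $g$ be smooth on $\R^2$.
\begin{enumerate}[(a)]
\item If $g$ tends to zero at infinity, then $\|g\|_*\le\|\partial_1\partial_2g\|_{L^1}$.
\item If, outside a disc, $g$ is a finite sum of smooth homogeneous functions of integer degrees at most zero, then $[g]<\infty$. The bound depends only on the disc, the degrees, and finitely many derivatives of $g$ and of these functions.
\end{enumerate}
\end{lem}
\begin{proof} See Appendix~\ref{app:test}. \end{proof}

\subsubsection{Removing all components but one}

The next lemma is an instance of the lifting of Ore sets from a graded ring to a filtered one; see \citet{Li}. We give a direct proof.

\begin{lem}\label{ore}
Let $\cA$ be a right Noetherian ring graded by $\mathbb Z$, and let $\cA_{\le l}$ be the sum of its parts of degree at most $l$. Let $Y$ be homogeneous of degree $2$, and suppose that each element of $\cA$ is annihilated by some power of $\mathrm{ad}\,Y:a\mapsto Ya-aY$. Put
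\[
\cS=\bigcup_{k\ge0}\big(Y^k+\cA_{\le2k-1}\big).
\]
For any $a_1,\dots,a_r\in\cA$ and $s_1,\dots,s_r\in\cS$, there is $L\in\cS$ with $a_iL\in s_i\cA$ for all $i$.
\end{lem}

\begin{proof}
The set $\cS$ is closed under products. We may therefore take $L=L_1\cdots L_r$ with $(a_iL_1\cdots L_{i-1})L_i\in s_i\cA$, and it is enough to treat a single pair $(a,s)$. Let $Y^p$ be the leading term of $s$.

For $b\in\cA_{\le l}$ we have $bY^k=\sum_i(-1)^i\binom ki Y^{k-i}(\mathrm{ad}\,Y)^ib$. When $k$ is large, this equals $Y^pb'$ with $b'\in\cA_{\le l+2k-2p}$. So $bY^k-sb'\in\cA_{\le l+2k-1}$: modulo $s\cA$, one degree has been gained. By iteration, for every integer $e$ there is $k$ such that
\begin{equation}\label{gain}
aY^k\in s\cA+\cA_{\le2k-e}.
\end{equation}

Let $J=a\cA+s\cA$, and let $U$ be a central invertible indeterminate. As $\cA$ is graded, the ring $\bigoplus_l\cA_{\le l}U^l$ is isomorphic to the polynomial ring $\cA[U]$, so it is right Noetherian. Its right ideal $\bigoplus_l(J\cap\cA_{\le l})U^l$ has finitely many generators $b_iU^{l_i}$. Hence $J\cap\cA_{\le l}=\sum_ib_i\cA_{\le l-l_i}$ for all $l$. Writing $b_i=au_i+sv_i$, we find an integer $e_0$ such that
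\begin{equation}\label{rees}
J\cap\cA_{\le l}\subset a\cA_{\le l+e_0}+s\cA\qquad\text{for all }l.
\end{equation}

Take $e=e_0+1$ in \eqref{gain}. The remainder lies in $J\cap\cA_{\le2k-e_0-1}$, so \eqref{rees} gives $u\in\cA_{\le2k-1}$ with $a(Y^k-u)\in s\cA$.
\end{proof}

Let $\cW$ be the algebra of differential operators on the plane with complex polynomial coefficients, and let $\cU$ be the subalgebra generated by the affine vector fields. The first is a Weyl algebra, and the second is a quotient of the enveloping algebra of a finite-dimensional Lie algebra. Both are Noetherian, and so are polynomial rings over them \citep[Chapter 1]{MR}.

We grade these algebras by the \emph{spin}, equal to $1$ for $z$ and $\partial_{\bar z}$, and to $-1$ for $\bar z$ and $\partial_z$. A function has spin $l$ if $g(e^{i\varphi}z)=e^{il\varphi}g(z)$. Spins add when an operator acts on a function, and a function of non-zero spin has zero mean on every circle centred at the origin. Put
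\[
Y=z\,\partial_{\bar z}.
\]
It has spin $2$, and $(\mathrm{ad}\,Y)^2$ annihilates $z,\bar z,\partial_z,\partial_{\bar z}$. Since $\mathrm{ad}\,Y$ is a derivation, Lemma~\ref{ore} applies. Note that
\begin{equation}\label{Yk}
Y^k\big(z^{-l}F(|z|^2)\big)=z^{2k-l}F^{(k)}(|z|^2).
\end{equation}

For $\theta=(c,b)$, the derivative along $\varphi\mapsto\Phi_\theta(\sqrt t\,e^{i\varphi})$ is $i(1-|b|^2)^{-1}V_\theta$, where
\[
V_\theta=\beta\,\partial_z-\bar\beta\,\partial_{\bar z},\qquad\beta=(1+|b|^2)(z-c)-2b(\bar z-\bar c).
\]
Thus $A_\theta V_\theta=0$. The term of highest spin in $V_\theta$ is $2\bar bY$ if $b\ne0$, and $\bar c\,\partial_{\bar z}$ if $b=0\ne c$. So every $\theta\ne(0,0)$ provides an element of $\cS\cap V_\theta\cW$, namely
\begin{equation}\label{stheta}
s_\theta=\frac{V_\theta}{2\bar b}\in\cU\quad\text{if }b\ne0,\qquad s_\theta=\frac{V_\theta\circ z}{\bar c}\quad\text{if }b=0 .
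\end{equation}

\begin{lem}\label{key}
Let $\theta_2,\dots,\theta_N$ differ from $\theta_1=(0,0)$. There is $L\in\cW$, equal to $Y^k$ plus terms of smaller spin, such that
\[
A_{\theta_j}L\phi=A_{\theta_j}XL\phi=0
\]
for all $j\ge2$, all smooth $\phi$ and all affine vector fields $X$. The integer $k$, the order and the degree of $L$ are bounded in terms of $N$, and its coefficients are fixed polynomials in those of the $s_{\theta_j}$. If $b_j\ne0$ for all $j\ge2$, the same holds with $L\in\cU$.
\end{lem}

\begin{proof}
The operators $s_{\theta_j}-Y$ lie in a fixed finite-dimensional space of operators of spin at most one. Regard their coordinates as central indeterminates $\tau$ of spin zero. Apply Lemma~\ref{ore} in $\cW[\tau]$, or in $\cU[\tau]$, to the pairs $(1,s_{\theta_j})$ and $(X,s_{\theta_j})$, where $X$ runs over a basis of the affine fields. Then give $\tau$ its value.
\end{proof}

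For $F$ smooth on $[0,\infty)$ and zero near the origin, set $g_F=L\big(z^{-2k}F(|z|^2)\big)$. By \eqref{Yk}, $g_F$ is $F^{(k)}(|z|^2)$ plus terms of negative spin. Therefore
\begin{equation}\label{isolate}
A_{\theta_1}g_F=F^{(k)},\qquad A_{\theta_j}g_F=0\quad(j\ge2).
\end{equation}
An arbitrary $\theta_1$ is brought to $(0,0)$ by the change of variables $\Phi_{\theta_1}^{-1}$.

\subsubsection{Proof of Theorem~\ref{ident}}

Project by a generic $\Pi$, and integrate $g_F$ against $\sum_j\nu_j=0$. By \eqref{isolate}, the radial measure of the image of $\nu_1$ annihilates $F^{(k)}$ for all $F\in C_c^\infty(0,\infty)$. It is zero by \eqref{nonpoly}, and so is $\nu_1$. The same holds for the other indices. \qed

\subsubsection{Proof of Theorem~\ref{local}}

\emph{Step 1: consistency.} Take a sequence in $\cE_{\le m_0}$ that converges to $P$ in $\|\cdot\|$, hence weakly. Along a subsequence, its weighted components converge weakly to measures $\nu_j$ with sum $P$. None of them charges a hyperplane.

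Suppose that $\nu_j\ne0$. The corresponding centres are bounded, since their coordinates are medians of a tight family. The shapes are bounded too. Otherwise, along a subsequence, the centred projection on the lowest eigenvector would have the law of $o(1)$ times the centred projection on the highest one, and $\nu_j$ would be carried by a hyperplane. So the parameters converge along a further subsequence, and $\nu_j$ is a multiple of an elliptical law with the limiting parameter.

By Theorem~\ref{ident}, the $\nu_j$ are exactly the $m_0$ weighted components of $P$. Thus mixtures close to $P$ have $m_0$ components, whose weights, parameters and laws converge to those of $P$ once suitably numbered.

From now on we compare two mixtures $Q,Q'$ close to $P$, with $Q=P$ except in case (iii). We write $\eps=\|Q-Q'\|$, and $w_j,\theta_j$ and $w_j',\theta_j'$ for their weights and parameters.

\medskip
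\emph{Step 2: centres and shapes.} We claim that $\Delta:=\max_j\rho(\theta_j,\theta_j')\lesssim\eps$. If not, there are sequences $Q,Q'\to P$ with $\eps/\Delta\to0$. We may assume that the maximum is attained at $j=1$, and that $(\theta_1'-\theta_1)/\Delta$ converges to some $(v,S)\ne0$. Since shapes have determinant one, $S$ is not a non-zero multiple of the limiting shape. After a generic projection and the change of variables $\Phi_{\theta_1}^{-1}$, we thus have
\[
\theta_1=(0,0),\qquad\theta_1'=\Delta\,(c,b)+o(\Delta),\qquad(c,b)\ne(0,0).
\]
Let $L$ be given by Lemma~\ref{key}. It is constant along the sequence if $Q=P$. In case (iii) its coefficients converge, by \eqref{stheta}. Take $l=2$ if $b\ne0$ and $l=1$ otherwise, and put
\[
g=L\big(z^{-2k-l}F(|z|^2)\big),\qquad F\in C_c^\infty(0,\infty).
\]
This is $z^{-l}F^{(k)}(|z|^2)$ plus terms of spin less than $-l$. Together with Lemma~\ref{key}, this gives $\int g\dd Q=0$.

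The $j$-th weighted component of $Q'$ is the image of some $\tilde\nu_j\in\cM_{\theta_j}$ under $\Phi_{\theta_j'}\Phi_{\theta_j}^{-1}$. By Taylor's formula, its contribution to $\int g\dd Q'$ is $\int(g+X_jg)\dd\tilde\nu_j+O(\Delta^2)$ for an affine field $X_j$. For $j\ge2$ the integral vanishes, by Lemma~\ref{key}. For $j=1$, the field $X_1/\Delta$ converges to
\[
X=(c+b\bar z)\partial_z+(\bar c+\bar bz)\partial_{\bar z},
\]
whose term of highest spin is $\bar bY$ if $l=2$, and $\bar c\,\partial_{\bar z}$ if $l=1$. So the part of spin zero of $Xg$ is $\bar bF^{(k+1)}(|z|^2)$ or $\bar cF^{(k+1)}(|z|^2)$.

By Step 1, the radial measure of $\tilde\nu_1$ converges weakly to some $\lambda\ne0$. Hence $\Delta^{-1}\int g\dd(Q'-Q)$ tends to a non-zero multiple of $\int F^{(k+1)}\dd\lambda$, and by \eqref{nonpoly} we may choose $F$ so that this limit is not zero. But $\int g\dd(Q'-Q)=O(\eps)$ by Lemma~\ref{test}(a). This contradiction proves the claim, and (i).

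\medskip
\emph{Step 3: weights.} Assume that the centres of $P$ are distinct, and project by a fixed generic $\Pi$. Let $\lambda_j,\lambda_j'$ be the radial measures of the weighted components; their masses are $w_j,w_j'$. By Step 2, $|A_{\theta_j}g-A_{\theta_j'}g|\lesssim\eps[g]$, so that
\begin{equation}\label{sumrad}
\Big|\sum_j\int A_{\theta_j}g\dd(\lambda_j-\lambda_j')\Big|\lesssim\eps\,[g].
\end{equation}
Put $E=\eps$ in case (iii), and $E=T^p\eps+P(|x|>T)$ in case (ii). Let $h$ be smooth on $[0,\infty)$, zero near the origin and constant near infinity. We claim that for each $j$,
\begin{equation}\label{onerad}
\Big|\int h\dd(\lambda_j-\lambda_j')\Big|\lesssim E .
\end{equation}
Take $j=1$ and $\theta_1=(0,0)$. Let $F$ be the $k$-fold primitive of $h$ that vanishes near the origin. Near infinity it is a polynomial of degree at most $k$, so there $z^{-2k}F(|z|^2)$ is a sum of homogeneous functions of degrees at most zero.

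In case (iii) we have $L\in\cU$, and affine fields do not raise the degree of homogeneity. So $[g_F]<\infty$ by Lemma~\ref{test}(b), and \eqref{onerad} follows from \eqref{isolate} and \eqref{sumrad}.

In case (ii), fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and replace $F(t)$ by $F(t)\chi(t/(C_1T^2))$. Then $[g_F]\lesssim T^p$ for some $p$, by Lemma~\ref{test}(a). The new $F^{(k)}$ is bounded uniformly in $T$ and equals $h$ on $[0,C_1T^2]$. For $C_1$ large, the masses of $\lambda_1$ and $\lambda_1'$ beyond $C_1T^2$ come from outside a square that contains $\Pi\{|x|\le T\}$. A square is a signed sum of four wedges, so these two masses add up to at most $2P(|x|>T)+4\eps$. This proves \eqref{onerad}.

Finally, let $g_0=\chi(|\Phi_{\theta_1}^{-1}|^2/t_0)$, with $t_0$ so small that the support of $g_0$ contains no other centre. Then
\begin{align*}
w_1-w_1'={}&\sum_j\int A_{\theta_j}g_0\dd(\lambda_j-\lambda_j')\\
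&+\int(1-A_{\theta_1}g_0)\dd(\lambda_1-\lambda_1')-\sum_{j\ge2}\int A_{\theta_j}g_0\dd(\lambda_j-\lambda_j').
\end{align*}
The first line is bounded by \eqref{sumrad}, and each term of the second by \eqref{onerad}. In case (iii), the operators and test functions depend continuously on the $\theta_j$, with all their derivatives, so the constants are uniform for $Q$ near $P$. With Step 2, this gives (ii) and (iii). \qed

\subsubsection{Proof of Theorem~\ref{holder}}

By Lemma~\ref{plane} we may assume that $d=2$, at the price of a larger $B$. Let $(c_j,b_j)$, $j\le N\le2m$, be the parameters of $P$ and $P'$. We may assume that $\eps=\|P-P'\|$ is positive and small.

As in \citet{MV}, we look for a gap between scales. Let $M\ge2$ be an integer to be chosen. Among the numbers $\delta=\eps^{M^{-i}}$, $1\le i\le N^2+1$, there is one for which $(\delta^M,\delta]$ contains none of the distances $|c_j-c_{j'}|$ and $|b_j-b_{j'}|$. Note that $\eps\le\delta^M$. Being within $\delta^M$ is then an equivalence relation on the $c_j$, and also on the $b_j$. Replace each of them by a representative of its class, keeping the radial measures. The mixing distributions move by $O(\delta^M)$, and $P-P'$ becomes a signed measure $\nu$ with $|\int g\dd\nu|\lesssim\delta^M[g]$.

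It remains to bound the net weight $\omega$ of $\nu$ at each new parameter. Bring that parameter to $(0,0)$. Any other parameter has $|b|\gtrsim\delta$, or else $b=0$ and $|c|\gtrsim\delta$. So the coefficients in \eqref{stheta} are $O(1/\delta)$. Take
\[
F(t)=\frac{t^k}{k!}\,\chi(\delta t)\big(1-\chi(t/\delta)\big).
\]
Lemmas~\ref{key} and~\ref{test}(a) give $[g_F]\lesssim\delta^{-p}$, with $p$ depending only on $m$. The function $F^{(k)}$ is bounded uniformly in $\delta$, and equals $1$ on $[2\delta,1/\delta]$. Outside this interval the radial measures have mass $O(\delta^{\alpha/2})$, by Markov's inequality. So \eqref{isolate} yields $|\omega|\lesssim\delta^{\alpha/2}+\delta^{M-p}$. Choosing $M\ge p+1$, we get $\W(G_P,G_{P'})\lesssim\delta^{\min(1,\alpha/2)}$, and $\delta$ is at most a fixed positive power of $\eps$. \qed

\section{The rate $n^{-1/(4(m-m_0)+2)}$ needs no knowledge of the radial laws}\label{sec:sharp}

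The exponent in Theorem~\ref{holder} is not explicit. Sharp exponents come from moments along well-chosen planes. For spherical components, complex moments do not involve the radial laws at all. For elliptical components they do, but in large dimension there is a plane where the radial laws act only through a formal variance. The coarse-graining tree of \citet{HK15} can then be run with this variance as an indeterminate.

\subsection{Main result and corollary}

\begin{thm}\label{sharp}
For each of the classes $\Psph$ and $\Pell$ there is an estimator $\widehat G_n$ with the following property. For every $G_0$ with $m_0\le m$ atoms, there are $\eta,C>0$ such that:
\begin{enumerate}[(i)]
\item for $d\ge2$,\quad $\displaystyle\sup_{P\in\Psph,\ \W(G_P,G_0)\le\eta}\E_P\W(\widehat G_n,G_P)\le Cn^{-1/(4(m-m_0)+2)}$;
\item for $d\ge8m$,\quad $\displaystyle\sup_{P\in\Pell,\ \W(G_P,G_0)\le\eta}\E_P\Ha(\widehat G_n,G_P)\le Cn^{-1/(4(m-m_0)+2)}$.
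\end{enumerate}
Over the whole classes, these bounds hold with $m_0=1$.
\end{thm}

\begin{cor}
Let $m\ge2$, $B\ge3$ and $2\le d\le n$. Consider the mixtures of at most $m$ spherical laws with $|\mu|\le B$ and $\E e^{Z_1^2/B}\le2$. Their minimax $\W$-risk is of order $(d/n)^{1/4}+n^{-1/(4m-2)}$, with constants depending only on $m$ and $B$.
\end{cor}

\begin{proof}
This is the minimax rate for standard Gaussian components \citep[Theorem 1.1]{Doss}, which gives the lower bound. For the upper bound we use the reduction by principal components from that paper; we may assume that $d>m$.

The matrix of second moments is $\Gamma+s^2I$, where $\Gamma=\int\mu\mu^\top\dd G_P$ has rank at most $m$. Half of the sample estimates it with an error $e$ in operator norm such that $\E e\lesssim\sqrt{d/n}$ \citep[Remark 5.40]{Ver}. Let $V$ be spanned by the $m$ leading empirical eigenvectors. On $V^\perp$ the empirical form is at most $s^2+e$, so $\Gamma\le2e$ there, and $\int\mathrm{dist}(\mu,V)^2\dd G_P\le2me$. Project the other half of the sample on $V$, and apply Theorem~\ref{sharp}(i) in dimension $m$.
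\end{proof}

\begin{rems}
Both rates are optimal, by Theorem~\ref{lower}. In (ii), shapes converge at the stated rate and centres at its square root. For $m_0=1$ these are the rates $n^{-1/(4m-2)}$ and $n^{-1/(8m-4)}$ that \citet{Zhang} obtained for the covariances and the means of Gaussian mixtures. We do not know whether (ii) holds for $d<8m$, nor the optimal exponent for $\W$ when the shapes are unknown.
\end{rems}

\subsection{Proof of the main Theorem~\ref{sharp}}

\subsubsection{Reduction to a moment inequality}

In case (i), put $D(\nu)=\max_{|\beta|\le2m-1}|\int x^\beta\dd\nu|$. In case (ii), put $D(\nu)=\sum_\beta\epsilon_\beta|\int x^\beta\dd\nu|$, with positive $\epsilon_\beta$ such that $\sum_\beta\epsilon_\beta\sup_{\Pell}(\int x^{2\beta}\dd P)^{1/2}<\infty$. In both cases $\E D(\Pn-P)\lesssim n^{-1/2}$ over the class. Let $\widehat P$ minimize $D(\widehat P-\Pn)$ over the class up to $1/n$, and set $\widehat G_n=G_{\widehat P}$.

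Write $\ell$ for the loss and $q=2(m-m_0)+1$. By Jensen's inequality it suffices to prove
\begin{equation}\label{moment}
\ell(G_P,G_{P'})^q\lesssim D(P-P').
\end{equation}
We prove it for all pairs with $q=2m-1$. For general $m_0$ we prove it under the following condition, with $\eta'$ small:
\begin{equation}\label{near}
\text{each atom of $G_0$ is within $\eta'$ of an atom of $G_P$ and of an atom of $G_{P'}$.}
\end{equation}
This is enough. If $\W(G_P,G_0)$ and $D(P-P')$ are small, the global inequality implies \eqref{near}. If $D(P-P')$ is not small, \eqref{moment} holds because $\ell$ is bounded.

Below, $D=D(P-P')$, and the indices $j=1,\dots,N$, $N\le2m$, list the components of $P$ and then those of $P'$.

\subsubsection{Spherical components}

We use complex moments, as \citet{HMLM} do for a known kernel, and polynomial interpolation, as in \citet{WY}. For orthonormal vectors $u,v$, put $\zeta(x)=u\cdot x+i\,v\cdot x$. With positive probability, a uniformly random pair shrinks no distance between centres of $G_0$, $G_P$ and $G_{P'}$ by more than a factor depending on $m$ and $d$. Fix such a pair. Let $\nu$ be the image of $G_P-G_{P'}$ under $\zeta$, carried by the points $z_j=\zeta(\mu_j)$. Since $\zeta(Z)$ is rotation invariant, $\E\zeta(\mu+Z)^l=\zeta(\mu)^l$. Hence $\int z^l\dd\nu=O(D)$ for $l<2m$.

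For $0<\delta\le2B$, let $K$ be a connected component of the union of the open discs of radius $\delta$ around the $z_j$. With $\omega(z)=\prod_j(z-z_j)$, the polynomial
\[
\pi(z)=\frac1{2\pi i}\oint_{\partial K}\frac{\omega(\xi)-\omega(z)}{(\xi-z)\,\omega(\xi)}\dd\xi
\]
has degree less than $N$ and equals $\mathbf 1_K$ at every $z_j$. The contour has length $O(\delta)$, and its points are at distance at least $\delta$ from all the $z_j$. Under \eqref{near}, each of its points is at distance of order one from $2(m_0-1)$ of them. So $|\omega|\gtrsim\delta^{q+1}$ on $\partial K$, and the coefficients of the polynomial are $O(\delta^{-q})$. It follows that $|\nu(K)|\lesssim D\delta^{-q}$. Since $|\nu(K)|\le1$, we get $\delta|\nu(K)|\lesssim D^{1/q}$.

Now let $\delta$ grow from zero. Components merge fewer than $N$ times. At each merger, move the net mass of each component $K$ involved to one common atom, at a cost $O(\delta|\nu(K)|)$. This transports $\nu$ to zero and proves \eqref{moment}.

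\subsubsection{Elliptical components: choice of a plane}

Suppose that \eqref{moment} fails. There are then sequences $P,P'$ with $D/\Ha(G_P,G_{P'})^q\to0$, and with $\eta'\to0$ in the local case. We drop the index of the sequence and extract subsequences freely. So the parameters converge, and for each pair $i,j$:
\begin{itemize}
\item either $\mu_i=\mu_j$ throughout, or $\mu_i-\mu_j$ has a limiting direction;
\item either $\Sigma_i=\Sigma_j$ throughout, or $(\Sigma_i-\Sigma_j)/\|\Sigma_i-\Sigma_j\|$ has a limit $S_{ij}$.
\end{itemize}
As determinants equal one, $S_{ij}$ is not proportional to $\Sigma_j^\infty=\lim\Sigma_j$. A generic unit vector $u$ is therefore orthogonal to none of the limiting directions, and makes all the matrices
\[
S_{ij}'=S_{ij}-\frac{u^\top S_{ij}u}{u^\top\Sigma_j^\infty u}\,\Sigma_j^\infty
\]
invertible. Fix such a $u$. The vectors orthogonal to all the $\mu_i-\mu_j$ and all the $\Sigma_ju$ form a subspace of dimension at least $d-4m+1>d/2$. We may assume that it converges. A non-degenerate quadratic form cannot vanish on the limit subspace. So we can pick unit vectors $v$ in these subspaces, converging to a point where none of the forms $S_{ij}'$ vanishes. Then
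\begin{equation}\label{coords}
h_j=u\cdot\mu_j,\quad a_j=\frac{u^\top\Sigma_ju}{v^\top\Sigma_jv}\qquad\text{satisfy}\qquad|h_i-h_j|\asymp|\mu_i-\mu_j|,\quad|a_i-a_j|\asymp\sigma(\Sigma_i,\Sigma_j).
\end{equation}

For a component, $\E e^{\xi\cdot\Sigma^{1/2}Z}=\sum_l(\xi^\top\Sigma\xi)^l\,\E Z_1^{2l}/(2l)!$ as a formal series. By the choice of $v$,
\[
e^{-y\,v\cdot\mu_1}\int e^{(xu+yv)\cdot s}\dd(P-P')(s)=\sum_je^{h_jx}\psi_j(a_jx^2+y^2).
\]
Here, for each $l$, we have $|\psi_j^{(l)}(0)|\asymp1$ by the definition of $\Pell$. The sign is positive for the components of $P$ and negative for those of $P'$.

Let $\kappa$ be an indeterminate, and define linear forms on $\R[\kappa]$ by $\Lambda_j(\kappa^l)=\psi_j^{(l)}(0)$, so that $\psi_j(t)=\Lambda_j(e^{\kappa t})$. Let $e_k(j)\in\R[\kappa]$ be the coefficient of $x^k$ in $\exp(h_jx+\kappa a_jx^2)$. The coefficient of $x^ky^{2l}$ in the last display gives
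\begin{equation}\label{data}
\sum_j\Lambda_j\big(\kappa^le_k(j)\big)=O(D)\qquad\text{for all }k,l\ge0 .
\end{equation}

\subsubsection{A tree with coefficients in a ring of fractions}

The next lemma extends to polynomial factors the count of zeros of \citet{KMV}.

\begin{lem}\label{zeros}
Let $(h_i,v_i)$ be finitely many distinct points of $\R^2$, and let $p_i$ be real polynomials of degrees at most $d_i$, not all zero. Then $\sum_ip_i(x)e^{h_ix+v_ix^2}$ vanishes at $0$ to order at most $\sum_i(d_i+2)-2$.
\end{lem}
\begin{proof} See Appendix~\ref{app:zeros}. \end{proof}

Let $\cO$ be the ring of sequences of fractions $\pi'/\pi$, where $\pi,\pi'\in\R[\kappa]$ have bounded degrees and convergent coefficients, and $\lim\pi$ has no root in $(0,\infty)$. An element of $\cO$ whose limit has no root in $(0,\infty)$ is invertible.

Put $\delta_{ij}=|h_i-h_j|+|a_i-a_j|^{1/2}$. We may assume that the ratios of the non-zero $\delta_{ij}$ converge in $[0,\infty]$. Build a tree with root $J_o=\{1,\dots,N\}$ as follows. A node $J$ has diameter $\eps_J=\max_{i,j\in J}\delta_{ij}$. It is a leaf if $\eps_J=0$. Otherwise its children are the classes of the relation $\delta_{ij}=o(\eps_J)$.

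Choose a base point $(h_J,a_J)$ in each node. Let $e_k^J\in\R[\kappa]^N$ be zero outside $J$, with entry at $j\in J$ the coefficient of $x^k$ in $\exp\big((h_j-h_J)x+\kappa(a_j-a_J)x^2\big)$. For a positive sequence $s$, let $\cL_J(s)$ be the $\cO$-module spanned by the vectors $s^{-k}e_k^J$, $0\le k\le2|J|-2$.

\begin{lem}\label{tree}
If $J$ is not a leaf, then:
\begin{enumerate}[(a)]
\item $\cL_I(\eps_J)\subset\cL_J(\eps_J)$ for every child $I$ of $J$;
\item $\eps_J^{-k}e_k^J\in\cL_J(\eps_J)$ for every $k\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
We argue from the leaves upwards. For the children $I$ of $J$, the points $\big((h_I-h_J)/\eps_J,\,(a_I-a_J)/\eps_J^2\big)=:(\tilde h_I,\tilde a_I)$ may be assumed to converge, and their limits are distinct. Let $\gamma_{I,i}$ be the coefficient of $x^i$ in $\exp(\tilde h_Ix+\kappa\tilde a_Ix^2)$. Multiplying series gives
\begin{equation}\label{expand}
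\eps_J^{-k}e_k^J=\sum_I\sum_{l\le k}\gamma_{I,k-l}\,\eps_J^{-l}e_l^I .
\end{equation}
For $l>2|I|-2$, the vector $\eps_J^{-l}e_l^I$ is a combination of the generators of $\cL_I(\eps_J)$, with coefficients in $\cO$ that tend to zero. Indeed it is zero if $I$ is a leaf, and otherwise we use (b) for $I$ and $\eps_I=o(\eps_J)$.

So the generators of $\cL_J(\eps_J)$ are obtained from those of the $\cL_I(\eps_J)$ through a matrix $\Gamma$ over $\cO$. Its limit has entries $\lim\gamma_{I,k-l}$, for $k\le2|J|-2$ and $l\le2|I|-2$. Fix $\kappa>0$. A vector in the kernel of this limit is a family of polynomials $p_I$, of degrees at most $2|I|-2$, such that $\sum_Ip_I(x)\lim\exp(\tilde h_Ix+\kappa\tilde a_Ix^2)$ vanishes to order $2|J|-1$. By Lemma~\ref{zeros}, it is zero. Hence $\det\Gamma^\top\Gamma$ is invertible in $\cO$, and $\Gamma$ has a left inverse. This proves (a), and (b) follows from \eqref{expand}.
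\end{proof}

\subsubsection{Concluding the proof}

Let $\delta^2=\Ha(G_P,G_{P'})$. By \eqref{coords}, some component $i$, say of $P$, is at distance of order $\delta$ from the nearest component $i'$ of $P'$. Let $J$ be the smallest node containing $i$ and $i'$, and let $K$ be its child that contains $i$. Then $\eps_J\asymp\delta$, and $K$ contains only components of $P$. Lemma~\ref{tree}(a) gives $\mathbf 1_K=e_0^K\in\cL_J(\eps_J)$.

By \eqref{near}, a node $I$ whose diameter tends to zero misses at least $2(m_0-1)$ indices. Thus $2|I|-2\le2q$, so that $\eps_I^{2q}\cL_I(\eps_I)\subset s^{2q}\cL_I(s)$ whenever $0<\eps_I=o(s)$. Alternating this inclusion with Lemma~\ref{tree}(a), from $J$ up to the root, we obtain $\eps_J^{2q}\mathbf 1_K\in\cL_{J_o}(1)$. Each $e_k^{J_o}$ is a combination over $\cO$ of $e_0,\dots,e_k$. After clearing denominators,
\[
\eps_J^{2q}\,\pi\,\mathbf 1_K=\sum_{k\le2N-2}\pi_k\,e_k ,
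\]
where the polynomials $\pi,\pi_k$ converge and $\lim\pi$ has no root in $(0,\infty)$.

By a theorem of \citet{Polya}, a polynomial that is positive on $[0,\infty)$ has positive coefficients after multiplication by a large power of $1+\kappa$. Factoring out a power of $\kappa$ and a sign first, we may thus assume that $\lim\pi$ is non-zero with non-negative coefficients. Apply $\Lambda_j$ to the $j$-th entry and sum over $j$. By \eqref{data},
\[
\eps_J^{2q}\sum_{j\in K}\Lambda_j(\pi)=O(D).
\]
For $j\in K$, all the $\Lambda_j(\kappa^l)$ are positive and of order one. So the sum is bounded away from zero, and $\Ha(G_P,G_{P'})^q=O(D)$. This contradiction proves \eqref{moment}. \qed

\appendix
\section{Auxiliary Proofs}\label{app}

\subsection{Proof of Lemma~\ref{plane}}\label{app:plane}

Write $Q_j(x)=x^\top\Sigma_jx$; the eigenvalues of $\Sigma_j$ lie in $[e^{-B},e^B]$. Choose a subspace, of dimension between $2$ and $3N^2$, which contains the $\mu_i-\mu_j$ and pairs of vectors attaining the maxima that define the $\sigma(\Sigma_i,\Sigma_j)$. Let the rows $x,y$ of $\Pi$ range over its unit ball. Consider the polynomials $\det\Pi\Pi^\top$ and, for $\theta_i\ne\theta_j$,
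\[
p_{ij}(\Pi)=|\Pi(\mu_i-\mu_j)|^2+\big(Q_i(x)Q_j(y)-Q_i(y)Q_j(x)\big)^2 .
\]
Then $\sup p_{ij}\gtrsim\rho(\theta_i,\theta_j)^2$, while $p_{ij}(\Pi)\lesssim\rho(\Pi\theta_i,\Pi\theta_j)^2$. The number of these polynomials, their degrees and the number of variables are bounded in terms of $N$. By homogeneity and compactness, the supremum of their product is at least a constant times the product of their suprema. At a point where the product is maximal, each factor is therefore comparable to its own supremum.

\subsection{Proof of Lemma~\ref{test}}\label{app:test}

For (a), write $g(x)=\int\mathbf 1\{v_1\ge x_1,\,v_2\ge x_2\}\,\partial_1\partial_2g(v)\dd v$ and use Fubini's theorem.

For (b), let $g^0(re^{i\varphi})=a(\varphi)$ be the term of degree zero. Since $a(\varphi)=a(0)+\int_0^\varphi a'$, the function $g^0$ is a constant plus an integral of indicators of sectors. Up to lines, each sector is a disjoint union of two wedges. So all the translates of $g^0$ have the same finite norm $\|\cdot\|_*$. This norm is then finite for the convolution $g^1$ of $g^0$ with a smooth compactly supported probability density. The smooth function $g-g^1$ is $O(|z|^{-1})$ at infinity, with second derivatives $O(|z|^{-3})$, so (a) applies to it. Finally, $\nabla g=O(|z|^{-1})$ at infinity.

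\subsection{Proof of Lemma~\ref{zeros}}\label{app:zeros}

Discard the zero polynomials and let $d_i$ be the exact degrees. Multiplying by $e^{Cx^2}$, we may assume that all the $v_i$ are positive. The sum is then the Laplace transform of
\[
f=\sum_ip_i(-\partial)\,\varphi_{2v_i}(\cdot-h_i),
\]
where $\varphi_v$ is the centred Gaussian density of variance $v$. The sum is not zero, since one of its terms dominates at infinity. If it vanishes to order $r$, then $f$ is orthogonal to the polynomials of degree less than $r$, and so changes sign at least $r$ times. We show that $f$ has at most $\sum_i(d_i+2)-2$ sign changes, by induction on the number of distinct $v_i$.

Let $v$ be the smallest of them. Then
\[
f=\varphi_{2v}*\Big(f_1+\sum_{i:\,v_i=v}p_i(-\partial)\delta_{h_i}\Big),
\]
where $f_1$ is a sum of the same kind, built from the other terms with $v_i-v$ in place of $v_i$. Approximate $p_i(-\partial)\delta_{h_i}$ by finite differences, carried by the points $h_i+l\epsilon$, $1\le l\le d_i+1$. For small $\epsilon$ the leading difference dominates, so these $d_i+1$ masses alternate in sign.

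If $f_1=0$, the resulting measure has at most $\sum_i(d_i+1)-1$ sign changes. Otherwise $f_1$ is analytic, so for small $\epsilon$ it keeps a constant sign around each group of masses. At most $(d_i+2)/2$ masses in the group have the opposite sign, and each of them adds two sign changes. The claimed bound thus holds for the approximating measure in both cases. The number of sign changes increases neither under Gaussian convolution \citep{Karlin} nor in the pointwise limit $\epsilon\to0$.

\begin{thebibliography}{99}

\bibitem[Allman et al.(2009)]{AMR}
Allman, E. S., Matias, C. and Rhodes, J. A. (2009). Identifiability of parameters in latent structure models with many observed variables. \emph{Ann. Statist.} \textbf{37}.

\bibitem[Aragam et al.(2020)]{Aragam}
Aragam, B., Dan, C., Xing, E. P. and Ravikumar, P. (2020). Identifiability of nonparametric mixture models and Bayes optimal clustering. \emph{Ann. Statist.} \textbf{48}.

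\bibitem[Bordes et al.(2006)]{BMV}
Bordes, L., Mottelet, S. and Vandekerkhove, P. (2006). Semiparametric estimation of a two-component mixture model. \emph{Ann. Statist.} \textbf{34}.

\bibitem[Chen(1995)]{Chen}
Chen, J. (1995). Optimal rate of convergence for finite mixture models. \emph{Ann. Statist.} \textbf{23}.

\bibitem[Deely and Kruse(1968)]{DK}
Deely, J. J. and Kruse, R. L. (1968). Construction of sequences estimating the mixing distribution. \emph{Ann. Math. Statist.} \textbf{39}.

\bibitem[Devroye and Lugosi(2001)]{DL}
Devroye, L. and Lugosi, G. (2001). \emph{Combinatorial Methods in Density Estimation}. Springer.

\bibitem[Doss et al.(2023)]{Doss}
Doss, N., Wu, Y., Yang, P. and Zhou, H. H. (2023). Optimal estimation of high-dimensional Gaussian location mixtures. \emph{Ann. Statist.} \textbf{51}.

\bibitem[Hall and Zhou(2003)]{HZ}
Hall, P. and Zhou, X.-H. (2003). Nonparametric estimation of component distributions in a multivariate mixture. \emph{Ann. Statist.} \textbf{31}.

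\bibitem[Heinrich and Kahn(2015)]{HK15}
Heinrich, P. and Kahn, J. (2015). Minimax rates for finite mixture estimation. arXiv preprint.

\bibitem[Heinrich and Kahn(2018)]{HK18}
Heinrich, P. and Kahn, J. (2018). Strong identifiability and optimal minimax rates for finite mixture estimation. \emph{Ann. Statist.} \textbf{46}.

\bibitem[Holzmann et al.(2006)]{HMG}
Holzmann, H., Munk, A. and Gneiting, T. (2006). Identifiability of finite mixtures of elliptical distributions. \emph{Scand. J. Statist.} \textbf{33}.

\bibitem[Hundrieser et al.(2025)]{HMLM}
Hundrieser, S., Manole, T., Litskevich, D. and Munk, A. (2025). Local Poisson deconvolution for discrete signals. arXiv preprint.

\bibitem[Hunter et al.(2007)]{HWH}
Hunter, D. R., Wang, S. and Hettmansperger, T. P. (2007). Inference for mixtures of symmetric distributions. \emph{Ann. Statist.} \textbf{35}.

\bibitem[Kalai et al.(2010)]{KMV}
Kalai, A. T., Moitra, A. and Valiant, G. (2010). Efficiently learning mixtures of two Gaussians. \emph{Proc. 42nd ACM Symposium on Theory of Computing}.

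\bibitem[Karlin(1968)]{Karlin}
Karlin, S. (1968). \emph{Total Positivity}. Stanford University Press.

\bibitem[Li(1996)]{Li}
Li, H. (1996). Lifting Ore sets of Noetherian filtered rings and applications. \emph{J. Algebra} \textbf{179}.

\bibitem[McConnell and Robson(1987)]{MR}
McConnell, J. C. and Robson, J. C. (1987). \emph{Noncommutative Noetherian Rings}. Wiley.

\bibitem[Moitra and Valiant(2010)]{MV}
Moitra, A. and Valiant, G. (2010). Settling the polynomial learnability of mixtures of Gaussians. \emph{Proc. 51st IEEE Symposium on Foundations of Computer Science}.

\bibitem[Pinkus(2015)]{Pinkus}
Pinkus, A. (2015). \emph{Ridge Functions}. Cambridge University Press.

\bibitem[P\'olya(1928)]{Polya}
P\'olya, G. (1928). \"Uber positive Darstellung von Polynomen. \emph{Vierteljschr. Naturforsch. Ges. Z\"urich} \textbf{73}.

\bibitem[Vershynin(2012)]{Ver}
Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}. Cambridge University Press.

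\bibitem[Wu and Yang(2020)]{WY}
Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} \textbf{48}.

\bibitem[Zhang(2026)]{Zhang}
Zhang, H. (2026). Minimax Wasserstein rates for Gaussian mixtures with component-specific covariances. arXiv:2612.49006.

\end{thebibliography}

\end{document}
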